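\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bq}{\mathbf{q}}

\title[Irregularities of linear patterns of primes]{Irregularities of linear patterns of primes\\ in boxes of up to polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

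\begin{document}

\begin{abstract}
Pandey and Woo showed that the Green--Tao asymptotic for the prime values of a finite complexity system of linear forms fails in some boxes of side $(\log X)^\lambda$, for each fixed $\lambda>1$. We prove that for every large $X$ and every $H\le X^c$ there are boxes of side $H$ in which the count exceeds the prediction, and others in which it falls short, by a proportion at least
\[
C^{-1}H^{-1/2}+(C\lambda\log\lambda)^{-\lambda},\qquad \lambda=\max\Big(2,\frac{\log H}{\log\log X}\Big).
\]
The second term is the bound of Granville and Soundararajan for the primes themselves, now obtained for every finite complexity system without local obstructions. We prove the same bound for residue classes to large moduli. The full range uses the recent zero-free half-plane for Dirichlet $L$-functions. A weaker version needs only the classical zero-free region.
\end{abstract}

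\maketitle

\section{Introduction}

Cram\'er's model treats the integers near $X$ as independently prime with probability $1/\log X$. It predicts that all intervals of length $(\log X)^\lambda$ near $X$ obey the prime number theorem once $\lambda>2$. Maier \cite{Maier} disproved this for every fixed $\lambda$, and Hildebrand and Maier \cite{HM} measured the failure when $\lambda$ grows with $X$. Their result was later sharpened as follows. For a length $H$, put
\begin{equation}\label{eq:lambda}
\lambda=\lambda(H,X)=\max\Big(2,\frac{\log H}{\log\log X}\Big).
\end{equation}

\begin{thm}[Granville and Soundararajan, {\cite[Theorem 1.5]{GS}}]\label{thm:GS}
There are $c,C>0$ such that, for large $X$ and $\log X\le H\le\exp(c\sqrt{\log X/\log\log X})$, some $x^\pm\in(X,2X)$ satisfy
\[
\pm\Big(\frac1H\sum_{x^\pm<p\le x^\pm+H}\log p-1\Big)\ge(C\lambda\log\lambda)^{-\lambda}.
\]
\end{thm}

For $H=\exp((\log X)^\alpha)$ the right side is $H^{-\alpha-o(1)}$. Maier's effect therefore dominates random fluctuations when $\alpha<1/2$. Friedlander and Granville \cite{FG}, and then Friedlander, Granville, Hildebrand and Maier \cite{FGHM}, found similar irregularities in progressions to large moduli.

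We obtain irregularities of this strength for linear patterns of primes. Here is the special case of Vinogradov's theorem, with $\fS(N)$ its singular series.

\begin{corollary}\label{cor:goldbach}
Fix $0<\alpha<1$. Let $N$ be large and odd, and let $H=\lfloor\exp((\log N)^\alpha)\rfloor$. Let $R(x,y)$ be the sum of $\log p_1\log p_2\log p_3$ over the solutions of $p_1+p_2+p_3=N$ with $p_1\in[x,x+H)$ and $p_2\in[y,y+H)$. There are $x^\pm,y^\pm\in[N/6,N/3]$ with
\[
\pm\big(R(x^\pm,y^\pm)-\fS(N)H^2\big)\ge H^{2-\min(\alpha,1/2)-o(1)}.
\]
\end{corollary}

For the general case, fix positive integers $d,t,L$. Let $\Psi=(\psi_1,\dots,\psi_t)$ consist of affine-linear forms $\Z^d\to\Z$, with homogeneous parts $\dot\psi_i$ and local densities
\[
\beta_p=\E_{n\in\F_p^d}\prod_{i\le t}\frac{p}{p-1}\one_{p\nmid\psi_i(n)}.
\]

\begin{defn}
The system $\Psi$ has \emph{finite complexity} if the $\dot\psi_i$ are nonzero and pairwise linearly independent. It is \emph{admissible at height $X$} if, in addition, the coefficients of the $\dot\psi_i$ are at most $L$ in modulus, $|\psi_i(0)|\le LX$ for all $i$, and $\beta_p>0$ for all $p$.
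\end{defn}

Let $\vartheta(m)=\log|m|$ if $|m|$ is prime, and $\vartheta(m)=0$ otherwise. For admissible $\Psi$ put
\[
\Theta(n)=\prod_{i\le t}\vartheta(\psi_i(n)),\qquad \fS=\prod_p\beta_p,\qquad
G_q(n)=\prod_{p\mid q}\frac1{\beta_p}\prod_{i\le t}\frac{p}{p-1}\one_{p\nmid\psi_i(n)}.
\]
The predicted mean of $\Theta$ is $\fS$, and its predicted mean on the class $a \bmod q$ is $\fS G_q(a)$. Green, Tao and Ziegler \cite{GT,GT2,GTZ} proved that the mean of $\Theta$ on $[X,2X]^d$ is $\fS+o(1)$. This persists in boxes of side $X^{5/8+\varepsilon}$ by \cite{MSTT}, and the exponent was recently lowered to $3/5$ in \cite{MPPTW}. Write
\[
\cH=\{0,\dots,H-1\}^d,\qquad \Delta(x,H)=\frac1{\fS H^d}\sum_{h\in\cH}\Theta(x+h)-1
\]
for the relative error in a box. The closest earlier result to ours is the following, stated here with logarithmic weights.

\begin{thm}[Pandey and Woo, \cite{PW}]\label{thm:PW}
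Fix an admissible system and $\lambda>1$, and let $H=\lfloor(\log X)^\lambda\rfloor$. There are $\delta_\lambda^\pm>0$ such that, for large $X$, some $x^\pm\in[X,2X]^d$ satisfy $\pm\Delta(x^\pm,H)\ge\delta^\pm_\lambda$.
\end{thm}

Their proof constructs $X$ from a modulus free of exceptional zeros, and it gives no uniformity in $\lambda$. Our main theorem covers all $H$ up to a power of $X$. With $\lambda$ as in \eqref{eq:lambda}, put
\[
\delta_C(H,X)=C^{-1}H^{-1/2}+(C\lambda\log\lambda)^{-\lambda}.
\]

\begin{thm}\label{thm:main}
There are $c,C>0$, depending only on $d,t,L$, with the following property. Let $X\ge C$, let $\Psi$ be admissible at height $X$, and let $1\le H\le X^c$ be an integer. Then there are integer points $x^\pm\in[X,2X]^d$ with
\[
\Delta(x^+,H)\ge\delta_C(H,X),\qquad \Delta(x^-,H)\le-\delta_C(H,X).
\]
Such points exist in every subcube of $[X,2X]^d$ of side at least $X^{1-c}$.
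\end{thm}

Bounded $\lambda$ gives Theorem \ref{thm:PW}. Its unweighted form follows by working in a subcube on which all $|\psi_i|\gg X$. The system $(n_1,n_2,N-n_1-n_2)$ with $X=N/6$ gives Corollary \ref{cor:goldbach}. Pandey and Woo also anticipated an analogue for short progressions, and our proof supplies one.

\begin{thm}\label{thm:prog}
Let $c,C,X,\Psi,H$ be as in Theorem \ref{thm:main}. Suppose that $X=qH$, where the integer $q$ has at most $\sqrt{\log X}$ distinct prime factors. Then there are classes $a^\pm\in(\Z/q\Z)^d$ with $G_q(a^\pm)>0$ and
\[
\pm\bigg(\frac{1}{\fS G_q(a^\pm)H^d}\sum_{\substack{n\in[X,2X)^d\\ n\equiv a^\pm\ (q)}}\Theta(n)-1\bigg)\ge\delta_C(H,X).
\]
\end{thm}

\begin{remark}\label{rem:classical}
Both theorems use the zero-free half-plane from the recent preprint \cite{OAI}, quoted below as Theorem \ref{thm:QRH}. Without it, our proof gives the inequalities of Theorem \ref{thm:main} for an unbounded set of $X$ and all $H\le\exp(c\sqrt{\log X})$, with $C^{-1}H^{-1/2}+(C\lambda\log\lambda)^{-2\lambda}$ in place of $\delta_C(H,X)$.
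\end{remark}

\begin{remark}
For $H=\exp((\log X)^\alpha)$ with $0<\alpha<1$, our bound is $H^{-\min(\alpha,1/2)-o(1)}$. We expect this exponent to be the true one, but we prove no upper bound. Our $c$ is small, and we do not reach $H=X^{1-\varepsilon}$. Removing the hypothesis of finite complexity would prove the twin prime conjecture.
\end{remark}

There are two obstacles to making the argument of \cite{PW} this precise. First, it counts linear patterns of rough numbers in a box of side about $H$. We would need that count with a relative error close to $H^{-1/2}$, which is not available for a general system. We avoid the count altogether. We choose the corner of the box at random modulo each small prime, with a distribution that cancels the influence of all forms but one \emph{exactly} (Lemma \ref{lem:deconv}). This leaves a one-dimensional problem.

Second, the Gowers norm bounds for the primes in \cite{Leng,MTW,Ter} save $\exp(-(\log X)^{c})$ for a small $c$. Such an error hides the deviations we seek when $\alpha>c$. We therefore prove the estimate that we need directly, without nilsequences, using the degree lowering method of Peluse and Prendiville \cite{Peluse,PP}.

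In \S2 we state this estimate, treat the sieve problem, and deduce the theorems by a weighted form of Maier's matrix method. The Cauchy--Schwarz arguments behind the estimate are in \S3, and \S4 applies them to the primes.

\section{Setup}

\subsection{Notation}
Constants depend only on $d,t,L$ unless stated otherwise, and $X$ is large. The letters $c$ and $C$ denote small and large positive constants, which may change from line to line. We write $[Y]=\{1,\dots,\lfloor Y\rfloor\}$ and $e(x)=e^{2\pi ix}$. The symbol $\E$ denotes an average, taken over a period if no range is given. A box is a product of intervals of integers. The letter $p$ denotes a prime, $\tau$ is the divisor function, and $\fc_q(n)=\sum_{b\bmod q,\,(b,q)=1}e(bn/q)$. We fix
\[
k=t,\qquad K=2^{k+3},\qquad \nu=1/(4K^2).
\]

There is a constant $p_0$ such that the $\dot\psi_i$ are nonzero and pairwise independent modulo every $p>p_0$. Thus $\beta_p=1+O(p^{-2})$, and $\fS\asymp1$ for admissible systems. Each $G_q$ has mean $1$.

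\subsection{Existence of regular pairs}
All that we need about $L$-functions is contained in the next definition.

\begin{defn}
A pair $(X,T)$ with $\exp((\log X)^{1/3})\le T\le X$ is \emph{regular} if, for all $X^\nu\le y\le X^2$, $q\ge1$ and $a\in\Z$,
\begin{equation}\label{eq:regmu}
\bigg|\sum_{\substack{n\le y\\ n\equiv a\ (q)}}\mu(n)\bigg|\le\frac yT,\qquad
\bigg|\sum_{\substack{n\le y\\ q\mid n}}\frac{\mu(n)}n\bigg|\le\frac1T,
\end{equation}
and
\begin{equation}\label{eq:regLambda}
\bigg|\sum_{\substack{n\le y\\ n\equiv a\ (q)}}\Lambda(n)-\one_{(a,q)=1}\frac{y}{\varphi(q)}\bigg|\le\frac yT.
\end{equation}
\end{defn}

For such a pair $\log X=T^{o(1)}$, and we use this without comment.

\begin{thm}[{\cite[Theorem 1.1]{OAI}}; see also \cite{Liu}]\label{thm:QRH}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{thm}

\begin{lemma}\label{lem:regular}
There is $c>0$ such that $(X,X^c)$ is regular for all large $X$. Independently of Theorem \ref{thm:QRH}, the pair $(X,\exp(c\sqrt{\log X}))$ is regular for an unbounded set of $X$.
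\end{lemma}

\begin{proof}
In both cases $T^4\le X^\nu$ if $c$ is small, and then the bounds are trivial for $q>T^2$. For $q\le T^2$, remove the factor $(a,q)$ from $n$ and expand in characters. This leaves partial sums of the Dirichlet series $1/L(s,\chi)$ and $L'(s,\chi)/L(s,\chi)$, with $\chi$ modulo $q$. By Theorem \ref{thm:QRH} and the usual Borel--Carath\'eodory and three circles argument, these functions are $O_\varepsilon((q|s|)^\varepsilon)$ for $\operatorname{Re}s\ge9/10$, away from $s=1$. Perron's formula then saves a fixed power of $y$, which proves the first claim.

For the second we argue as in \cite{Maier2}. By the Landau--Page theorem, the primitive characters of conductor at most $R$ have between them at most one real zero $\beta>1-2c_0/\log R$. If $\beta>1-c_0/\log R$, increase $R$ until equality holds. So there are arbitrarily large $R$ for which no such character has a real zero above $1-c_0/\log R$. Define $X$ by $R=\exp(\sqrt{\log X})$. The classical zero-free region now saves $\exp(-c\sqrt{\log X})$ in all three sums; see \cite[Chapter 11]{MV}.
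\end{proof}

From now on $(X,T)$ is regular and $\Psi$ is admissible at height $X$.

\subsection{Main estimates}
The first estimate is proved in \S\S3--4.

\begin{proposition}\label{prop:AP}
There is a constant $0<\kappa\le1/(3t)$ such that, for all boxes $\cB\subset[-3X,3X]^d$, all squarefree $Q$ and all $a\in\Z^d$,
\[
\sum_{\substack{n\in\cB\\ n\equiv a\ (Q)}}\Theta(n)=\fS G_Q(a)\frac{|\cB|}{Q^d}+O(Q^2X^dT^{-\kappa}).
\]
\end{proposition}

We next reduce the local problem to one dimension. For large $p$ and $p\nmid b$,
\begin{equation}\label{eq:gp}
g_p(b):=\E_{x\in\F_p^d}\,G_p(x)e\Big(\frac{b\psi_1(x)}p\Big)=-\frac1p+O\Big(\frac1{p^2}\Big).
\end{equation}
To see this, expand $G_p=(1+O(1/p))\prod_i(1-\one_{p\mid\psi_i})$ over subsets of $[t]$. The subset $\{1\}$ contributes $-1/p$. By pairwise independence, the empty set and the other singletons contribute $0$, and each larger set contributes $O(p^{-2})$. A change of variable gives
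\begin{equation}\label{eq:shift}
\E_{x\in\F_p^d}\,e\Big(\frac{b\psi_1(x)}p\Big)G_p(x+n)=g_p(b)\,e\Big(-\frac{b\dot\psi_1(n)}p\Big).
\end{equation}

\begin{lemma}\label{lem:deconv}
There is a constant $0<\rho\le1/2$ with the following property. Put
\[
f_p(y)=1+\rho/p-\rho\one_{p\mid y}.
\]
For each large prime $p$ and each $m\in\Z$, there is $w_{p,m}:\F_p^d\to[0,p]$ of mean $1$ with
\[
\E_{x\in\F_p^d}\,w_{p,m}(x)G_p(x+n)=f_p(m+\dot\psi_1(n))\qquad(n\in\Z^d).
\]
\end{lemma}

\begin{proof}
Take
\[
w_{p,m}(x)=1-\rho\sum_{b=1}^{p-1}\frac{e(b(\psi_1(x)-m)/p)}{p\,g_p(b)}.
\]
This is real and has mean $1$, and the identity follows from \eqref{eq:shift}. By \eqref{eq:gp} we have $-1/(pg_p(b))=1+O(1/p)$, so
\[
w_{p,m}(x)=1+\rho\,\fc_p(\psi_1(x)-m)+O(\rho).
\]
Since $-1\le\fc_p\le p-1$, this lies in $[0,p]$ when $\rho$ is small.
\end{proof}

Products of the $f_p$ oscillate on short intervals. The proof below follows the integral transform method of \cite[\S3]{GS}. We give it in full because we need an arbitrary averaging kernel in place of an interval.

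\begin{proposition}\label{prop:osc}
Let $u_0$ be a large constant, let $u_0\le u\le z^{2/3}$, and put $\eta=1/\log u$. Let $Q$ be a product of distinct primes in $(z^{1-\eta},z]$ with $\sum_{p\mid Q}1/p\asymp\eta$, and put $f=\prod_{p\mid Q}f_p$. If $j$ is a random integer with $|j|\le z^{u(1-11\eta)}$, then there are $m^\pm\in\Z$ with
\[
\pm\big(\E_jf(m^\pm+j)-1\big)\ge(Cu\log u)^{-u}.
\]
\end{proposition}

\begin{proof}
After a translation we may assume $0\le j\le J:=3z^{u(1-11\eta)}$. Put $\rho_p=\rho/(1+\rho/p)$, $\rho_r=\prod_{p\mid r}\rho_p$ and $A=\prod_{p\mid Q}(1+\rho/p)\asymp1$. Then $f(n)=A\sum_{r\mid(n,Q)}\mu(r)\rho_r$, and $f$ has mean $1$. Hence
\[
S(y):=\sum_{1\le n\le y}f(n)-y=-A\sum_{r\mid Q}\mu(r)\rho_r\{y/r\}.
\]
Write $\Sigma(\alpha)=\sum_{p\mid Q}\rho_pp^{-\alpha}$. Since $\{y\}\le y^\alpha$ for $0\le\alpha\le1$, we have
\begin{equation}\label{eq:Sbound}
S(y)\ll y^\alpha e^{\Sigma(\alpha)}\qquad(0\le\alpha\le1).
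\end{equation}
For $0<\operatorname{Re}s<1$ we also have
\[
\mathcal M(s):=\int_0^\infty S(y)y^{-s-1}\,dy=A\,\frac{\zeta(s)}s\prod_{p\mid Q}(1-\rho_pp^{-s}).
\]

Define $\sigma=1-\xi/\log z$ by $\Sigma(\sigma)=u$. Then $\eta e^{\xi(1-\eta)}\ll u\ll\eta e^\xi$. It follows that $\xi\asymp\log u$ and $e^\xi\asymp u\log u$, and so $\sigma\ge0.3$. Put $s=\sigma+i\pi/\log z$. For $p\mid Q$ we have
\[
|1-\rho_pp^{-s}|\ge1+\rho_pp^{-\sigma}\cos(\pi\eta),\qquad p^{-\sigma}\le z^{-1/4}\le\eta^2.
\]
Moreover $|\zeta(s)|\gg|s-1|^{-1}\gg\eta\log z$. Therefore
\[
|\mathcal M(s)|\gg\eta\,e^{u(1-6\eta^2)}\log z,\qquad \mathcal M(\sigma)\ll\log z.
\]
Fix a sign, and choose $|\epsilon|=1$ with $\epsilon\mathcal M(s)=\pm|\mathcal M(s)|$. The function
\[
W(y)=y^{-\sigma-1}\big(1+\operatorname{Re}(\epsilon y^{-i\pi/\log z})\big)
\]
is nonnegative, and
\begin{equation}\label{eq:SW}
\pm\int_0^\infty S(y)W(y)\,dy\gg\eta\,e^{u(1-6\eta^2)}\log z.
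\end{equation}

Let $Y_0=z^{u(1-10\eta)}$ and $Y_1=z^{u(1+10\eta)}$. For $y<Y_0$ use \eqref{eq:Sbound} with $\alpha=\sigma+\eta/\log z$, for which $\Sigma(\alpha)\le u(1-\eta+2\eta^2)$. For $y>Y_1$ use $\alpha=\sigma-\eta/\log z$, for which $\Sigma(\alpha)\le u(1+\eta+2\eta^2)$. These two ranges contribute $O(\eta^{-1}e^{u(1-8\eta^2)}\log z)$ to \eqref{eq:SW}. Next, $S(y)\ll e^uy^\sigma$ and $W'(y)\ll y^{-\sigma-2}$. Substituting $y-j$ for $y$ in the first term, we find that
\[
\int_{Y_0}^{Y_1}\big(S(y+j)-S(y)-S(j)\big)W(y)\,dy\ll e^u(J/Y_0)^\sigma\ll e^{u(1-8\eta^2)}.
\]
For large $u_0$ these errors are small compared with the right side of \eqref{eq:SW}. In particular,
\[
\pm\int_{Y_0}^{Y_1}\E_j\big(S(y+j)-S(j)\big)W(y)\,dy\ge2\log z.
\]

Let $\delta=\max_m\pm(\E_jf(m+j)-1)$. This is nonnegative because $f$ has mean $1$. We have $\pm\E_j(S(y+j)-S(j))\le\delta y+1$, so
\[
2\log z\le\frac{2\delta Y_1^{1-\sigma}}{1-\sigma}+O(1)\le\delta\,e^{\xi u(1+10\eta)}\log z+O(1).
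\]
Since $e^\xi\asymp u\log u$ and $\xi\eta\ll1$, this gives $\delta\ge(Cu\log u)^{-u}$.
\end{proof}

\subsection{Proof of the main theorems}
We treat boxes and progressions together.

\begin{thm}\label{thm:general}
Let $1\le H\le T^c$, and let $q\le X/H$ have at most $(\log T)^{2/3}$ distinct prime factors. Let $\Omega\subset[X,2X]^d$ be a cube of side at least $XT^{-c}$. Then there are $x^\pm\in\Omega$ with $G_q(x^\pm)>0$ and
\[
\pm\bigg(\frac{\E_{h\in\cH}\Theta(x^\pm+qh)}{\fS G_q(x^\pm)}-1\bigg)\ge\delta_C(H,T).
\]
\end{thm}

If $T$ is a fixed power of $X$, then $\lambda(H,T)=\lambda(H,X)(1+O(1/\log\log X))$. As $\log\lambda\le\log\log X$, replacing $T$ by $X$ in $\delta_C$ only changes $C$. So by Lemma \ref{lem:regular}, the case $q=1$ gives Theorem \ref{thm:main}, and the case $\Omega=[X,X+q)^d$ gives Theorem \ref{thm:prog}. The second part of Lemma \ref{lem:regular} gives Remark \ref{rem:classical} in the same way.

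\begin{proof}
\emph{Step 1: a weighted Maier matrix.} Let $\Theta_q=\Theta\one_{G_q>0}$. It differs from $\Theta$ only where some $|\psi_i|$ is a prime factor of $q$, so Proposition \ref{prop:AP} also holds for $\Theta_q$. Put
\[
\cE(x)=\fS^{-1}\E_{h\in\cH}\Theta_q(x+qh)-G_q(x).
\]
This vanishes when $G_q(x)=0$. For $(Q,q)=1$ we have
\begin{equation}\label{eq:Gq}
\sum_{x\in\Omega,\ x\equiv a\ (Q)}G_q(x)=|\Omega|Q^{-d}+O(QX^{d-1/(3t)}).
\end{equation}
Indeed, M\"obius inversion writes $G_q$ as a combination of the functions $\prod_i\one_{r_i\mid\psi_i}$ with $r_i\mid q$, and the coefficients have total size $X^{o(1)}$. If $\prod r_i\le X^{1/2}$, periodicity shows that the sum of such a function is $|\Omega|Q^{-d}$ times its mean, up to $O(QX^{d-1/2})$. Otherwise some $r_i>X^{1/(2t)}$, and both quantities are $O(X^{d-1/(2t)})$.

If $w$ is a function on $\Z^d$ with a squarefree period $Q$ coprime to $q$, put
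\[
\cL(w)=\E_{a\bmod Q}\,w(a)\big(\E_{h\in\cH}G_Q(a+qh)-1\big).
\]
This does not depend on the choice of $Q$, so it is linear in $w$. Let $R=T^{\kappa/(10d+10)}$, and take $c$ so small that $T^c\le R^{1/20}$. Call $w$ a \emph{weight} if $w\ge0$, $\E w\le2$, and $w$ is a sum of at most $R$ functions, each bounded by $R$ and having a squarefree period at most $R$ that is coprime to $q$. Split each summand into residue classes, and apply \eqref{eq:Gq} and Proposition \ref{prop:AP} with $\cB=\Omega+qh$. For any weight $w$ this gives
\begin{equation}\label{eq:matrix}
\begin{aligned}
\E_{x\in\Omega}\,w(x)\cE(x)&=\cL(w)+O(T^{-\kappa/2}),\\
\E_{x\in\Omega}\,w(x)G_q(x)&=\E w+O(T^{-\kappa/2}).
\end{aligned}
\end{equation}
Suppose that $\pm\cL(w)\ge\delta\ge T^{-\kappa/3}$. Then some $x\in\Omega$ has $\pm\cE(x)>\frac14\delta G_q(x)$, and this forces $G_q(x)>0$. It remains to construct, for each sign, weights that give each of the two terms of $\delta_C(H,T)$.

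\emph{Step 2: the term $H^{-1/2}$.} We test against rational frequencies, as in the variance bounds of \cite{Roth,HS}. Let $Z=R^{1/10}$, so that $H\le Z^{1/2}$. Let $\Xi$ be the set of pairs $(b,p)$ with $Z<p\le Z^2$, $p\nmid q$ and $0<|b|\le p/(8dLH)$. With $\bar q$ the inverse of $q$ modulo $p$, put
\[
\chi_{b,p}(x)=e(b\bar q\psi_1(x)/p),\qquad W=\sum_{(b,p)\in\Xi}\frac{\chi_{b,p}}p,\qquad V=\sum_{(b,p)\in\Xi}\frac1{p^2}\asymp\frac1H.
\]
Then $W$ is real, $\E W=0$ and $\E W^2=V$. By \eqref{eq:shift},
\[
\cL(\chi_{b,p})=g_p(b\bar q)\,\E_{h\in\cH}e(-b\dot\psi_1(h)/p).
\]
Here $|b\dot\psi_1(h)/p|\le1/8$, so \eqref{eq:gp} gives $\cL(W)\le-V/2$. Similarly, $\cL(\chi_{b,p}\chi_{b',p'})$ is $O(1/(pp'))$ if $p\ne p'$, and $O(1/p)$ if $p=p'$; note that $\cL(1)=0$. Hence
\[
\cL(W^2)\ll V^2+\sum_{Z<p\le Z^2}\frac{(p/H)^2}{p^3}\ll H^{-2}.
\]
For a small constant $\varepsilon$, the function $w=(1\mp\varepsilon H^{1/2}W)^2$ is therefore a weight with
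\[
\pm\cL(w)\ge\varepsilon H^{1/2}V-O(\varepsilon^2/H)\gg H^{-1/2}.
\]

\emph{Step 3: the term $(C\lambda\log\lambda)^{-\lambda}$.} Let $\lambda=\lambda(H,T)$ and $z=\frac12\log R$. If $\lambda>z^{3/5}$, then $\lambda^{-\lambda}\le H^{-1/2}$ and Step 2 suffices. Otherwise put
\[
u=\max\big(u_0,\lambda(1+C_1/\log\lambda)\big),\qquad\eta=1/\log u.
\]
Then $u\le z^{2/3}$. Since $\log(dLH)/\log z\le\lambda(1+O(1/\log z))$, a large constant $C_1$ ensures that $dLH\le z^{u(1-11\eta)}$. Let $Q$ be the product of the primes in $(z^{1-\eta},z]$ that do not divide $q$. The prime number theorem and the hypothesis on $q$ give $Q\le R$ and $\sum_{p\mid Q}1/p\asymp\eta$.

For each $m\in\Z$, the function $w=\prod_{p\mid Q}w_{p,qm}$ is a weight. Since $f_p(qy)=f_p(y)$, Lemma \ref{lem:deconv} and the Chinese remainder theorem give the identity
\[
\cL(w)=\E_{h\in\cH}f(m+\dot\psi_1(h))-1.
\]
Apply Proposition \ref{prop:osc} with $j=\dot\psi_1(h)$. For a suitable $m$ it gives $\pm\cL(w)\ge(Cu\log u)^{-u}$. This exceeds $T^{-\kappa/3}$, and by the choice of $u$ it is at least $(C'\lambda\log\lambda)^{-\lambda}$ for a constant $C'$.
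\end{proof}

\section{The Cauchy--Schwarz machinery}

In this section, implied constants may also depend on the integers $r$ and $s$. Both are bounded in our application.

\begin{defn}
A \emph{correlation of order $j$} on $\Z^r$ is a function
\[
D(x)=\int_\Gamma\prod_{i=0}^jf_i(y+\pi_i(x))\,dy.
\]
Here $\Gamma$ is a compact abelian group with Haar probability measure, the $\pi_i:\Z^r\to\Gamma$ are homomorphisms, and the $f_i$ are continuous with $|f_i|\le1$. For finitely supported $f$, put $\|f\|_{(j)}=\sup_D|\sum_xf(x)D(x)|$, the supremum being over all such $D$.
\end{defn}

A \emph{correlation} will mean one of order $k$. Correlations are closed under conjugation, under composition with affine maps $\Z^{r'}\to\Z^r$, and under products (take the product of the groups). They include the linear phases $e(\theta\cdot x)$.

Write $\partial_hf(x)=f(x+h)\overline{f(x)}$. For $f$ supported in $[Y]$, define the Gowers norms by
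\[
\|f\|_{U^s(Y)}^{2^s}=Y^{-s-1}\sum_{x,h_1,\dots,h_s\in\Z}\partial_{h_1}\cdots\partial_{h_s}f(x).
\]
The next lemma is a standard form of the generalized von Neumann inequality; compare \cite{Gowers,FHK}.

\begin{lemma}\label{lem:CS}
We have $\|f\|_{(0)}=|\sum_xf(x)|$ and $\|f\|_{(j)}^2\le\sum_h\|\partial_hf\|_{(j-1)}$. If $f$ is supported in $[Y]\subset\Z$, then $\|f\|_{(k)}\ll Y\|f\|_{U^{k+1}(Y)}$.
\end{lemma}

\begin{proof}
Translating $y$, we may assume $\pi_0=0$. This proves the first claim. Cauchy--Schwarz in $y$ removes $f_0$ and gives
\[
\Big|\sum_xf(x)D(x)\Big|^2\le\sum_h\sum_x\partial_hf(x)\int_\Gamma\prod_{i=1}^j(\partial_{\pi_i(h)}f_i)(y+\pi_i(x))\,dy,
\]
which proves the second. The third follows by iterating the second and using Cauchy--Schwarz in the shifts.
\end{proof}

\subsection{Weights on multiples of a prime}
We need to apply Lemma \ref{lem:CS} to sparse weights, whose Gowers norms are dominated by degenerate cubes. We therefore discard the degenerate shifts after each step. Below, $P\ge2$ and $p$ runs over the primes in $(P,2P]$. For $x\in\Z^r$, the notation $p\mid x$ means $x\in p\Z^r$. We write $\mathcal C$ for complex conjugation.

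\begin{lemma}\label{lem:cube}
Let $Y\ge P^K$. For each $p$, let $w_p$ be supported in $[Y]^r$, with $|w_p(x)|\le1+p^r\one_{p\mid x}$. Suppose that
\begin{equation}\label{eq:cube}
\sum_{x\in\Z^r}\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}w_{p_\omega}(x+y_\omega)\ll\frac{Y^r}P
\end{equation}
for all distinct primes $p_\omega\in(P,2P]$ and all $y_\omega\in\Z^r$. Then, for every correlation $D$ on $\Z^{r+1}$,
\[
\sum_p\sum_xw_p(x)D(x,p)\ll Y^rP^{1-8/K}.
\]
\end{lemma}

\begin{proof}
Put $w(x,m)=w_m(x)$ if $m$ is a prime in $(P,2P]$, and $w(x,m)=0$ otherwise. For $0\le j\le k$ let
\[
S_j=(Y^rP)^{-j-1}\sideset{}{^*}\sum\big\|\partial_{(u_1,v_1)}\cdots\partial_{(u_j,v_j)}w\big\|_{(k-j)}.
\]
The sum is over those $u_i\in\Z^r$ and $v_i\in\Z$ for which the $2^j$ subset sums of $v_1,\dots,v_j$ are distinct. It has $O((Y^rP)^j)$ nonzero terms.

Let $g$ be one of the derivatives in this sum. For each $m$, the function $g(\cdot,m)$ is zero or a product of translates and conjugates of $w_p$ for $2^j$ distinct primes. Their product is at most $(2P)^{2^k}\le P^{K/4}$. The Chinese remainder theorem therefore gives $\sum_x|g(x,m)|\ll Y^r$.

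For $j<k$, Cauchy--Schwarz and Lemma \ref{lem:CS} give
\[
S_j^2\ll(Y^rP)^{-j-2}\sideset{}{^*}\sum\ \sum_{u,v}\|\partial_{(u,v)}g\|_{(k-j-1)}.
\]
Given $v_1,\dots,v_j$, only $O(1)$ values of $v$ create a repeated subset sum. For each of these,
\[
\sum_u\|\partial_{(u,v)}g\|_{(k-j-1)}\le\sum_m\sum_{x,u}|g(x+u,m+v)g(x,m)|\ll PY^{2r}.
\]
Hence $S_j^2\ll S_{j+1}+1/P$. By \eqref{eq:cube} we have $S_k\ll1/P$. Thus $S_0\ll P^{-2^{-k}}=P^{-8/K}$.
\end{proof}

For the rest of this section, $A$ and $B$ are integers with $A,B\ge P^K$. Define the major arcs
\[
\fM=\{\phi\in\R/\Z:\ \|\ell\phi\|_{\R/\Z}\le P^K/B\text{ for some }1\le\ell\le P^K\}.
\]

\begin{lemma}\label{lem:minor}
Let $D$ be a correlation on $\Z^r\times\Z^r$, let $I\subset[B]$ be an interval, and let $\phi\notin\fM$. Then
\[
\E_{a\in[A]^r}\Big|\frac1B\sum_{b\in I}D(ba,a)e(\phi b)\Big|\ll P^{-1/K}.
\]
\end{lemma}

\begin{proof}
Let $E(a)\in[0,1]$ be the square of the modulus on the left. Expanding the square shows that $E$ is a combination of correlations in $a$, with coefficients of total size at most $1$.

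We first insert a prime factor into $a$, in the spirit of K\'atai's argument \cite{Katai}. Apply Lemma \ref{lem:cube} with $Y=A$ and $w_p(x)=(p^r\one_{p\mid x}-1)\one_{[A]^r}(x)$. The product in \eqref{eq:cube} is the restriction to a box of a function with period $\Pi=\prod_\omega p_\omega\le P^{K/4}$. That function has mean zero, and its modulus has mean $O(1)$. So the sum is $O(\Pi A^{r-1})$, and \eqref{eq:cube} holds. Since $E\ge0$, we deduce that
\begin{equation}\label{eq:insert}
\frac P{\log P}\sum_{a\in[A]^r}E(a)\ll P^r\sum_{a'\in[A/P]^r}\sum_pE(pa')+A^rP^{1-8/K}.
\end{equation}

Now fix $a'$. For suitable $\epsilon_p$ of modulus $1$,
\[
\sum_pE(pa')\le\sum_pE(pa')^{1/2}=\frac1{PB}\sum_p\sum_{x\in\Z}w'_p(x)D(xa',pa'),
\]
where $w'_p(x)=\epsilon_pP\one_{pI}(x)e(\phi x/p)$ and $pI=\{pb:b\in I\}$. Apply Lemma \ref{lem:cube} to these weights, in dimension one, with $Y=2PB$. The product in \eqref{eq:cube} is now supported on a progression of difference $\Pi$. Along it, the terms have modulus $P^{2^k}$ and form a geometric sequence with ratio $e(\ell\phi)$, where
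\[
\ell=\sum_\omega(-1)^{|\omega|}\Pi/p_\omega.
\]
Each $p_\omega$ divides all but one term of this sum, so $\ell\ne0$. Also $|\ell|\le P^K$. Since $\phi\notin\fM$, the geometric sum is at most $P^{2^k}B/P^K\le Y/P$, and \eqref{eq:cube} holds. Hence $\sum_pE(pa')\ll P^{1-8/K}$.

By \eqref{eq:insert}, the mean of $E$ on $[A]^r$ is $O(P^{-8/K}\log P)$. Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Degree lowering}
Let $\cF_r$ be the class of functions
\[
F(b)=\one_I(b)\,\E_{a\in[A]^r}\,\alpha(a)D(ba,a),
\]
where $I\subset[B]$ is an interval, $|\alpha|\le1$, and $D$ is a correlation. The class does not depend on $P$. If $F\in\cF_r$, then $\partial_hF\in\cF_{2r}$, because $D(x+ha,a)\overline{D(x',a')}$ is a correlation in $(x,x',a,a')$. The Cauchy--Schwarz step in the next proof is the dual--difference interchange of \cite{PP}.

\begin{lemma}\label{lem:lower}
For $F\in\cF_r$ and $s\ge2$,
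\[
\|F\|_{U^{s+1}(B)}^{2^{s+2}}\ll P^{-1/K}+P^{2K}\|F\|_{U^s(B)}^{2^s}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $s=2$. The general case follows by applying this to $\partial_{h_1}\cdots\partial_{h_{s-2}}F$, averaging over the $h_i$, and using Cauchy--Schwarz.

Write $\hat g(\phi)=B^{-1}\sum_bg(b)e(\phi b)$, and let $\Phi=\frac1{2B}\Z/\Z$. For $|g|\le\one_{[B]}$, orthogonality gives
\begin{equation}\label{eq:U2}
\|g\|_{U^2(B)}^4=\frac12\sum_{\phi\in\Phi}|\hat g(\phi)|^4\le\max_{\phi\in\Phi}|\hat g(\phi)|^2.
\end{equation}
For $|h|<B$, choose $\phi_h\in\Phi$ to maximize the modulus of $z_h=\widehat{\partial_hF}(\phi_h)$. Then $\|F\|_{U^3(B)}^8\le\Sigma:=B^{-1}\sum_h|z_h|^2$. With $F_a(b)=\one_I(b)D(ba,a)$, we have
\[
\Sigma=\E_{a\in[A]^r}\E_{b\in[B]}\,\alpha(a)\overline{F(b)}\cdot\frac1B\sum_h\overline{z_h}F_a(b+h)e(\phi_hb).
\]
By Cauchy--Schwarz in $(a,b)$,
\[
\Sigma^2\le\frac1{B^2}\sum_{h,h'}|z_hz_{h'}|\ \E_a\Big|\E_{b\in[B]}F_a(b+h)\overline{F_a(b+h')}e((\phi_h-\phi_{h'})b)\Big|.
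\]
Apply Lemma \ref{lem:minor} to $D(x+ha,a)\overline{D(x+h'a,a)}$. It shows that the pairs with $\phi_h-\phi_{h'}\notin\fM$ contribute $O(P^{-1/K})$. By symmetry and $2|z_hz_{h'}|\le|z_h|^2+|z_{h'}|^2$, the other pairs contribute at most
\[
\frac1B\sum_{|h'|<B}\ \sum_{\theta\in\fM\cap\Phi}\frac1B\sum_h\big|\widehat{\partial_hF}(\phi_{h'}+\theta)\big|^2.
\]
Finally, $|\fM\cap\Phi|\ll P^{2K}$, and for every $\phi$,
\[
\frac1B\sum_h\big|\widehat{\partial_hF}(\phi)\big|^2=\frac1{B^3}\sum_je(\phi j)\Big|\sum_b\partial_jF(b)\Big|^2\le\|F\|_{U^2(B)}^4.\qedhere
\]
\end{proof}

\section{Linear patterns in arithmetic progressions}

We now prove Proposition \ref{prop:AP}. We show that $\Lambda$ is close to a short divisor sum in the norm $\|\cdot\|_{(k)}$, and then count patterns weighted by that sum.

\subsection{Type I case}
Consider any finite complexity system $(\psi_i)$ of boundedly many forms whose homogeneous parts have bounded coefficients. Fix a squarefree $Q$ and a class $a\bmod Q$. For a tuple $\bq=(q_i)$ of squarefree integers with least common multiple $[\bq]$, put
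\[
\sigma(\bq)=\E_{n\equiv a\ (Q)}\prod_i\frac{\fc_{q_i}(\psi_i(n))}{q_i}.
\]

\begin{lemma}\label{lem:ram}
For $Z\ge1$ we have $\sum_{[\bq]\ge Z}|\sigma(\bq)|\prod_iq_i/\varphi(q_i)\ll Q^2Z^{-1/2}$.
\end{lemma}

\begin{proof}
The mean $\sigma(\bq)$ is a product of local factors at the primes $p\mid[\bq]$, each of modulus at most $1$. Suppose that $p$ is large and $p\nmid Q$. If $p$ divides exactly one $q_i$, the factor vanishes. Otherwise it is at most $4/p^2$, by pairwise independence and $\E|\fc_p|\le2$. Thus $\sigma(\bq)\ll Q^2\tau(\ell)^2\ell^{-2}$ with $\ell=[\bq]$. There are at most $\tau(\ell)^{O(1)}$ tuples with a given $\ell$, and $q_i/\varphi(q_i)\le\tau(\ell)$. Now sum over $\ell\ge Z$.
\end{proof}

Since $\one_{r\mid n}=r^{-1}\sum_{q\mid r}\fc_q(n)$, any finitely supported $\alpha$ satisfies
\begin{equation}\label{eq:expand}
\alpha*1=\sum_qv_q\fc_q,\qquad v_q=\sum_{r:\ q\mid r}\frac{\alpha(r)}r.
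\end{equation}

\begin{lemma}\label{lem:typeI}
Let $X^\nu\le R\le X$ and $Y\ge R^K$. Let $\alpha$ take values in $[-1,1]$ and be supported on squarefree integers up to $R$. Suppose that $v_q\ll1/T$ for all $q$. Then $\|(\alpha*1)\one_I\|_{(k)}\ll YT^{-c}$ for every interval $I\subset[Y]$.
\end{lemma}

\begin{proof}
We have $qv_q\ll\min(\log X,q/T)$. Put $m=2^{k+1}=K/4$, and insert \eqref{eq:expand} into the definition of the $U^{k+1}$ norm. This gives at most $R^m$ tuples $\bq$. For each we sum a function of period at most $R^m$ over the lattice points of a convex subset of $[-Y,Y]^{k+2}$. Splitting into periods gives
\[
\|(\alpha*1)\one_I\|_{U^{k+1}(Y)}^m\ll\sum_{\bq}|\sigma(\bq)|\prod_{\omega}|q_\omega v_{q_\omega}|+\frac{R^{2m}(\log X)^m}Y.
\]
Here $\sigma$ refers to $Q=1$ and the $m$ forms $x+\omega\cdot h$ with $\omega\in\{0,1\}^{k+1}$. By Lemma \ref{lem:ram}, the tuples with $[\bq]\le T^{1/2}$ contribute $O(T^{-1/2})$, and the others contribute $O(T^{-1/4}(\log X)^m)$. Lemma \ref{lem:CS} completes the proof.
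\end{proof}

\subsection{Type II case}

\begin{lemma}\label{lem:typeII}
Let $A,B$ be integers with $X^\nu\le A\le X$ and $B\ge A^K$. Let $J\subset(\max(A/2,X^\nu),A]$ be an interval, and let $D$ be a correlation on $\Z$. Then
\[
\sum_{b\le B}\Big|\sum_{a\in J}\mu(a)D(ab)\Big|\ll ABT^{-c}.
\]
\end{lemma}

\begin{proof}
Put $F(b)=\one_{[B]}(b)A^{-1}\sum_{a\in J}\mu(a)D(ab)$, so that $F\in\cF_1$. We first show that
\begin{equation}\label{eq:FAP}
\sum_{b\le y,\ b\equiv b_0\ (\ell)}F(b)\ll\ell^2BT^{-c_1}
\end{equation}
for some $c_1>0$, uniformly in $\ell\ge1$, $b_0$ and $y\le B$.

Let $1\le Z\le B$. Split $J$ into $O(\ell^2Z)$ progressions $J'$ of difference $\ell^2$ and diameter at most $A/Z$. Fix $a_0\in J'$ and put $g=(a_0,\ell)$. For squarefree $a\in J'$ we have $(a,\ell)=g$ and $(a/g,\ell)=1$. Hence $b\equiv b_0\pmod\ell$ if and only if $ab\equiv a_0b_0\pmod{g\ell}$. Replacing the condition $b\le y$ by $ab\le a_0y$ affects $O(B/Z)$ values of $b$ for each $a$. After this change, the contribution of $J'$ to \eqref{eq:FAP} is
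\[
\frac1A\sum_{n\le a_0y}\big((\mu\one_{J'})*1\big)(n)\,\one_{n\equiv a_0b_0\ (g\ell)}\,D(n).
\]
The congruence condition is an average of linear phases. By \eqref{eq:regmu} and partial summation, $\mu\one_{J'}$ satisfies the hypothesis of Lemma \ref{lem:typeI} with $R=A$ and $Y=AB$. So the left side of \eqref{eq:FAP} is $O(\ell^2ZBT^{-c}+B/Z)$. The choice $Z=T^{c/2}$ proves \eqref{eq:FAP}.

Let $P$ be a small power of $T$, with $P^K\le X^\nu$. For $\phi\notin\fM$, Lemma \ref{lem:minor} gives $\hat F(\phi)\ll P^{-1/K}$. For $\phi\in\fM$, split $b$ into classes modulo the corresponding $\ell\le P^K$. Then \eqref{eq:FAP} and partial summation give $\hat F(\phi)\ll P^{4K}T^{-c_1}$. With a suitable $P$, \eqref{eq:U2} yields $\|F\|_{U^2(B)}\ll T^{-c}$.

Now apply Lemma \ref{lem:lower} for $s=2,\dots,k$ in turn, each time taking $P$ to be a sufficiently small power of $T$. This gives $\|F\|_{U^{k+1}(B)}\ll T^{-c}$. Since $b\mapsto D(ab)$ is a correlation for each $a$, Lemma \ref{lem:CS} shows that
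\[
\sum_b|F(b)|^2=\frac1A\sum_{a\in J}\mu(a)\sum_b\overline{F(b)}D(ab)\le\|\overline F\|_{(k)}\ll BT^{-c}.
\]
The lemma follows by Cauchy--Schwarz.
\end{proof}

\subsection{Completion of the proof}
Put $N=\lceil4dLX\rceil$, so that $|\psi_i|\le N$ on $[-3X,3X]^d$. Put $U=X^\nu$ and
\[
\Lambda^\sharp(n)=-\sum_{r\mid n,\ r\le U}\mu(r)\log r\qquad(n\in\Z).
\]

\begin{lemma}\label{lem:uniform}
There is $c_2>0$ with $\|(\Lambda-\Lambda^\sharp)\one_{[N]}\|_{(k)}\ll NT^{-c_2}$.
\end{lemma}

\begin{proof}
We use a variant of Vaughan's identity. Let $M=(\mu\one_{[U]})*1$ and $V=U^K$. Then $M(n)=\one_{n=1}$ for $n\le U$, and $\Lambda*M=(\mu\one_{[U]})*\log=M\log+\Lambda^\sharp$. Therefore
\[
\Lambda-\Lambda^\sharp=M\log-\Lambda*(M\one_{(V,\infty)})-\Lambda*(M\one_{(U,V]}).
\]
We sum each term over $[N]$ against a correlation $D$.

By \eqref{eq:regmu}, Lemma \ref{lem:typeI} applies to $M$ with $R=U$. By partial summation, the first term contributes $O(NT^{-c}\log N)$. For the second we take $Y=N/b$ in that lemma, and obtain
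\[
\sum_{b\le N/V}\Lambda(b)\sum_{V<a\le N/b}M(a)D(ab)\ll\sum_{b\le N}\Lambda(b)\frac NbT^{-c}\ll NT^{-c}\log N.
\]
For $n>1$ we have $M(n)=-\sum_{a\mid n,\,a>U}\mu(a)$. So the third term contributes
\[
\sum_{m\le V/U}\ \sum_{U<a\le V/m}\ \sum_{b\le N/(ma)}\mu(a)\Lambda(b)D(mab).
\]
Fix $m$, and restrict $a$ to $(A/2,A]$, where $A$ is a power of two with $U<A<2V/m$. Then $b\le B:=\lceil2N/(mA)\rceil$, and $B\ge N/V\ge A^K$. Fourier inversion writes the condition $ab\le N/m$ as an integral of phases $e(\theta ab)$, of total mass $O(\log N)$. Apply Lemma \ref{lem:typeII} to the correlation $n\mapsto D(mn)e(\theta n)$. It bounds this part of the sum by $O((N/m)T^{-c}(\log N)^2)$. Summing over $A$ and $m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:AP}]
Let $\mathcal A=\{n\in\cB:n\equiv a\ (Q)\}$. We first replace $\vartheta$ by $\Lambda^\sharp$. Put $g=(\vartheta-\Lambda^\sharp)\one_{[-N,N]}$. This function is even, and proper prime powers and $0$ contribute negligibly. So Lemma \ref{lem:uniform} gives $\|g\|_{(k)}\ll NT^{-c_2}$, where we may assume $c_2\le1/4$. By telescoping and relabelling the forms, it suffices to bound
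\begin{equation}\label{eq:telescope}
\sum_{n\in\mathcal A}g(\psi_1(n))\prod_{i\ge2}f_i(\psi_i(n)),\qquad f_i\in\{\vartheta,\Lambda^\sharp\}.
\end{equation}

Let $\varepsilon=c_2/(2t)$, and set each $f_i$ to zero wherever $|f_i|>T^\varepsilon$. We claim that this changes \eqref{eq:telescope} by $O(X^dT^{-1/2})$. The points where some $\psi_i$ vanishes contribute $O(X^{d-1}(U\log N)^t)$. Elsewhere each factor is $O(\tau(|\psi_i(n)|)\log N)$. With $j=\lceil1/\varepsilon\rceil$, the change at those points is
\[
\ll T^{-\varepsilon j}\sum_i\sum_{n\in\cB,\ \psi_i(n)\ne0}\big(\tau(|\psi_i(n)|)\log N\big)^{t+j}\ll X^dT^{-1}(\log X)^{O(1)}.
\]
This proves the claim.

Now work modulo a prime $N'\in(2N,4N]$, viewing functions on $[-N,N]$ as functions on $\F_{N'}$ by extending them by zero. The set $\mathcal A$ is a product of $d$ progressions. So $\one_{\mathcal A}$ is a combination of additive characters $\chi$ of $\F_{N'}^d$, with coefficients of total size $O((\log N)^d)$.

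Let $\Gamma=\ker\dot\psi_1\subset\F_{N'}^d$. Choose $n_0$ and $v$ with $\psi_1(n_0)=0$ and $\dot\psi_1(v)=1$. For $i\ge2$, pairwise independence provides $y_i\in\Gamma$ with $\dot\psi_i(y_i)=\dot\psi_i(v)$. Write $n=n_0+y+mv$ with $y\in\Gamma$. The contribution of $\chi$ becomes
\[
|\Gamma|\sum_{|m|\le N}g(m)\,\chi(n_0+mv)\ \E_{y\in\Gamma}\,\chi(y)\prod_{i\ge2}f_i(\psi_i(n_0+y+my_i)).
\]
The factor multiplying $g(m)$ is $T^{\varepsilon(t-1)}$ times a correlation in $m$. Hence \eqref{eq:telescope} is $O(X^dT^{-c})$.

It remains to count patterns weighted by $\Lambda^\sharp$. We use Ramanujan sums, as in \cite{HB}. By \eqref{eq:expand}, $\Lambda^\sharp=\sum_qv_q\fc_q$, where $q\le U$ is squarefree and $qv_q\ll(\log X)^2$. Distinct fractions with denominators up to $U$ are $U^{-2}$-separated, so for such $q$,
\[
\sum_{n\le N}\Lambda^\sharp(n)e(-n/q)=v_qN+O(U^5).
\]
By \eqref{eq:regLambda}, the same sum with $\Lambda$ equals $N\mu(q)/\varphi(q)+O(qN/T)$. Lemma \ref{lem:uniform} therefore gives
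\begin{equation}\label{eq:vq}
v_q=\frac{\mu(q)}{\varphi(q)}+O(qT^{-c_2}).
\end{equation}
Splitting $\cB$ into periods, we have
\[
\sum_{n\in\mathcal A}\prod_i\Lambda^\sharp(\psi_i(n))=\frac{|\cB|}{Q^d}\sum_{q_1,\dots,q_t\le U}\sigma(\bq)\prod_iq_iv_{q_i}+O\big(QX^{d-1}(U\log X)^{2t}\big).
\]
Let $Z=\min(U,T^{c_2/4})$. Use \eqref{eq:vq} when $[\bq]<Z$, and bound all error terms and tails with Lemma \ref{lem:ram}. The sum over $\bq$ equals
\[
\sum_{\bq}\sigma(\bq)\prod_i\frac{q_i\mu(q_i)}{\varphi(q_i)}+O\big(Q^2(\log X)^{2t}(Z^2T^{-c_2}+Z^{-1/2})\big),
\]
where $\bq$ now runs over all squarefree tuples. This series converges absolutely. Since
\[
1-\frac{\fc_p(m)}{p-1}=\frac p{p-1}\one_{p\nmid m},
\]
its Euler factor is $\beta_p$ for $p\nmid Q$ and $\beta_pG_p(a)$ for $p\mid Q$. Its value is thus $\fS G_Q(a)$, and the proposition follows.
\end{proof}

\end{document}
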